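# Surfaces of Degree 11 in the Projective Fourspace: the Hilbert Polynomials and a New Family

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Plane curves and extensions
2. Irrational ruled surfaces
3. Sectional genus at most 10
4. Sectional genus at least 11
5. A surface of general type with sectional genus 10
6. Syzygies and linkage

## 0 Introduction

Smooth surfaces in $\mathbf P^4$ are classified up to degree 10. In degree 10, Ranestad [Ra] found the possible invariants, and Popescu and Ranestad [PR] described the eight families of sectional genus 9 and 10.

In degree 11, Popescu's thesis [Po] gives a partial classification. Examples are constructed there and in [DES], [DP] and [Sch]. Sectional genus 8 is studied in [MR], rational surfaces of speciality one in [Al], and rational surfaces of sectional genus 11 in [BR]. As von Bothmer and Ranestad point out in [BR], even the list of Hilbert polynomials has been known only up to degree 10. We determine it in degree 11.

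Throughout, $S\subset\mathbf P^4$ is a smooth nondegenerate complex surface of degree $d$ and sectional genus $\pi$, and $\chi=\chi(\mathcal O_S)$.

**Theorem 0.1.** *A surface of degree 11 with invariants $(\pi,\chi)$ exists if and only if $(\pi,\chi)$ is one of the fifteen pairs below. Every such surface is regular.*

| $\pi$ | $\chi$ | $K^2$ | construction |
|---|---|---|---|
| 10 | 1 | −6 | [DES], [Sch] |
| 10 | 2 | 0 | Section 5 |
| 11 | 1, 2 | −11, −5 | [DES], [Po] |
| 11 | 3 | 1 | [DP, 4.9] |
| 12 | 2, 3 | −10, −4 | [DES], [Po] |
| 12 | 4, 5 | 2, 8 | (6.1), (6.2) |
| 13 | 5, 6 | 3, 9 | (6.1), (6.3) |
| 14 | 7, 8 | 10, 16 | (6.3) |
| 15 | 10 | 23 | (6.3) |
| 20 | 21 | 64 | (6.3) |

For the two sectional genera treated in [PR] we can let the degree vary.

**Theorem 0.2.**

a) *If $d\ge 11$, then $\pi\ge10$. So the families A–F of [PR] contain all surfaces with $\pi=9$ and $d\geq 10$.*

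b) *Let $d=11$ and $\pi=10$. If $\chi=1$, then $S$ is rational or birationally Enriques. If $\chi=2$, then $S$ is the blow-up at one point of a minimal surface of general type with $p_g=K^2=1$, and the exceptional curve is a line. All three types occur.*

c) *If $d\ge12$ and $\pi=10$, then $d=12$ and $\chi=0$. In particular, no regular surface has $\pi=10$ and $d\geq 12$.*

The main points are the exclusion of sectional genus 9 and the construction of surfaces with $(\pi,\chi)=(10,2)$, which to my knowledge are new. None of the proofs given here uses a computer.

I have not been able to compare with the full text of [Po]. I therefore claim no priority for the individual statements in Sections 2, 4 and 6, many of which are likely to be found there. The components of the Hilbert scheme in degree 11 are not enumerated here, and the case left in c) is not decided.

Section 1 collects facts on curves of low degree and introduces a rank two bundle, as in Reider's method [Re]. Section 2 shows that $\chi\geq1$. Section 3 uses nilpotent endomorphisms of this bundle with values in $K$, an idea adapted from the work of Mukai and Lazarsfeld on non-simple bundles on $K3$ surfaces. Section 4 treats higher genus with degeneracy loci of the kind used in [PR, §1]. The last two sections prove existence.

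**Notation and basic results.** $H$ is the hyperplane class, $K$ the canonical class, and $\equiv$ numerical equivalence. A *curve* is a nonzero effective divisor, and its genus is the arithmetic genus.

**0.3. Double point formula.** We have $d^2-10d-5HK-2K^2+12\chi=0$. For $d=11$,
$$HK=2\pi-13,\qquad K^2=38-5\pi+6\chi .$$

**0.4. Severi's theorem.** If $d>4$, then $V=H^0(\mathcal O_S(H))$ has dimension 5. For $d=11$ it follows that
$$s:=h^1(\mathcal O_S(H))-h^2(\mathcal O_S(H))=\pi-7-\chi .$$

**0.5. Minimal models.** If $\chi\le0$, then $K^2\le8\chi$, and if $\chi<0$, then $S$ is ruled.

If $S$ is not ruled, let $K_0$ be the pullback of the canonical class of the minimal model. It is nef, there are $n=K_0^2-K^2$ blow-ups, and $HK_0\le HK-n$. An irregular surface of general type has $K_0^2\ge2p_g$ [De].

For an elliptic fibration over a curve of genus $g$, with fibre $F$ and multiple fibres $\mu_iF_i$,
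$$K_0\equiv(2g-2+\chi)F+\sum(\mu_i-1)F_i .$$
The curves $F$ and $F_i$ have genus 1, hence degree at least 3.

**0.6. Scrolls and conic bundles.** If $d>8$, then $S$ is ruled neither in lines nor in conics, and $K+H$ is nef. See [DP, 3.2, 4.4, 4.5] and the correction in degree 8 in [ADS].

**0.7. Cubics** (Roth, Aure, Koelblen; see [DP, 4.1, 4.2]). A surface of degree 11 on a cubic hypersurface is linked $(2,6)$ or $(3,4)$ to a plane, or $(3,5)$ to a Veronese surface. Accordingly $(\pi,\chi)$ is $(20,21)$, $(15,10)$ or $(14,7)$.

If a surface of degree 11 lies on no cubic, then neither does its general hyperplane section [Ro], nor its general plane section ([La], [GP]).

## 1 Plane curves and extensions

Call a curve of degree $\delta$ and genus $p$ *heavy* if $2p-2\ge\delta$.

**Lemma 1.1.** *Let $D\subset S$ be a curve of degree $\delta$ and genus $p$.*

a) *We have $p\le\frac12(\delta-1)(\delta-2)$, and $p\le\frac12(\delta-2)(\delta-3)$ unless $D$ is plane. So a heavy curve has $\delta\ge4$ and $p\geq 3$, and it is plane if $\delta\le5$.*

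b) *If $H^1(\mathcal O_D(k))\ne0$, then some curve $D'\le D$ has $2p_a(D')-2\ge k\deg D'$.*

c) *If $D$ lies in a hyperplane and $(\delta,p)=(6,5)$ or $(7,7)$, then $D$ contains a plane curve of degree at least 5.*

*Proof.* A general projection embeds $D$ in $\mathbf P^3$, so a) is [Ha, §3].

For b), take a nonzero section of $\omega_D(-k)$. Let $D-D'$ be the largest subdivisor on which it vanishes. We obtain a section of $\omega_{D'}(-k)$ which vanishes on no component, so this bundle has nonnegative degree.

In c), $\chi(\mathcal O_D(2))=8$. If $H^1(\mathcal O_D(2))=0$, then $D$ lies on two quadric surfaces. They share a plane, and the rest of their intersection is a line, so we are done. Otherwise b) gives $D'\le D$ with $p_a(D')>\deg D'$. Then $D'\neq D$, so $\deg D'\le6$. By a), $D'$ is plane of degree at least 5. ∎

Let $d=11$ for the rest of this section. Part a) of the next lemma is a case of [PR, Lemma 1.1].

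**Lemma 1.2.** *Let $P$ be the divisorial part of the intersection of $S$ with a plane, and suppose it has degree $m\ge4$. Then $|R|=|H-P|$ is a pencil without fixed components, and*
$$R^2-KR=2\Big(9-\pi+\tbinom{m-2}2\Big).$$

a) *If $p_g\le1$, then $\binom{m-2}2\le s$.*

b) *If $\pi\le13$ and $\chi\ge1$, then $m\le5$.*

*Proof.* The first claim follows from (0.4). We have
$$\chi(\mathcal O_S(R))=\chi(\mathcal O_S(H))-\chi(\mathcal O_P(1))=2-s+\tbinom{m-2}2,$$
and Riemann–Roch gives the formula. If $p_g\le1$, then $h^0(K-R)=0$, which gives a).

In b), suppose $m\ge6$. Then $R^2-KR\ge4$, while $R^2\le2$ by the index theorem. So $KR<0$, and $S$ is ruled, hence rational. Now $s=\pi-8\le5$ contradicts a). ∎

A nonzero class $\eta\in H^1(\mathcal O_S(K-H))=H^1(\mathcal O_S(H))^*$ defines a non-split extension
$$0\to\mathcal O_S(K)\to\mathcal E_\eta\to\mathcal O_S(H)\to0 .$$

**Lemma 1.3.** *A saturated rank one subsheaf of $\mathcal E_\eta$ other than $\mathcal O_S(K)$ is $\mathcal O_S(H-D)$ for a heavy curve $D$. The quotient is $\mathcal I_Z(K+D)$, where $Z$ has length $2p_a(D)-2-HD$. The bundle $\mathcal E_\eta$ is $H$-semistable if $\pi=8$, and $H$-stable if $\pi=9$ or $10$.*

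*Proof.* The subsheaf injects into $\mathcal O_S(H)$, and $D\neq0$ because the extension does not split. The length of $Z$ follows from
$$KH=c_2(\mathcal E_\eta)=(H-D)(K+D)+\deg Z.$$
The slope of $\mathcal E_\eta$ is $\pi-1$. It exceeds $HK$ for $\pi\le 10$, and $H(H-D)\le7$. ∎

## 2 Irrational ruled surfaces

Let $\rho:S\to\Delta$ be a ruling over a curve of genus $1-\chi\ge1$. Let $f$ be a fibre and $a=Hf$. Contract $n=8\chi-K^2$ curves to reach a $\mathbf P^1$-bundle $S_0$. Let $e_i$ be the total transforms of the exceptional curves, and $m_i=He_i$.

The $(-1)$-curves of a reducible fibre have total multiplicity at least 2. So we may choose the contractions with $1\le m_i\le a/2$. The class $2H+aK-\sum(a-2m_i)e_i$ is orthogonal to $f$ and to all $e_i$, hence is a multiple of $f$. Intersecting it with $K$ and squaring it, we get
$$2H+aK\equiv bf+\sum(a-2m_i)e_i,\qquad b=\sum m_i-HK-4a\chi,\tag{2.1}$$
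$$d+aHK+2a^2\chi=\sum m_i(a-m_i).\tag{2.2}$$

**Proposition 2.3.** *If $d=11$, then $\chi\ge1$.*

*Proof.* Suppose $\chi\le0$. Then $K^2\le8\chi$ gives $\pi\ge8$. If $(\pi,\chi)=(8,0)$, then $s=1$, and the semistable bundle $\mathcal E_\eta$ has $c_1^2-4c_2=(H-K)^2=3$. This contradicts Bogomolov's inequality. A non-ruled surface with $\chi=0$ has $K^2\ge-HK$, that is $\pi\le8$. So $S$ is ruled, and $a\ge3$ by (0.6).

Now $n=5\pi-38+2\chi$, and (2.2) becomes
$$0\le\sum(m_i-1)(a-1-m_i)=25a-27-\pi(3a-5)+2\chi(a^2-a+1).$$
If $\chi<0$ and $\pi\ge9$, this gives $a^2\le8$. If $\chi<0$ and $\pi=8$, then $\chi=-1$, $n=0$ and $2a^2=3a+11$. Both are impossible. So $\chi=0$ and $\pi\geq 9$, and the solutions are:

| $\pi$ | $a$ | $(m_i)$ | $b$ |
|---|---|---|---|
| 12 | 3 | $1^{22}$ | 11 |
| 10 | 4 | $2^3,1^9$ | 8 |
| 9 | 5 | $2^4,1^3$ | 6 |
| 9 | 6 | $2^2,1^5$ | 4 |
| 9 | 7 | $2,1^6$ | 3 |
| 9 | 9 | $1^7$ | 2 |

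Let $\sigma$ be the pullback of a section of $S_0$ with least self-intersection. As $\Delta$ is elliptic, $\sigma^2\le1$, and equality means $S_0=\mathrm{Sym}^2\Delta$. Since $\sigma$ contains an elliptic curve,
$$2H\sigma=b+a\sigma^2\ge6.$$
Together with parity, this excludes $a=9$. It also gives $\sigma^2=1$ for $a=6,7$, and $\sigma^2=0$ for $a=5$.

A curve $D\equiv x\sigma+yf-\sum n_ie_i$ has
$$2p_a(D)-2=(x-1)(x\sigma^2+2y)-\sum n_i(n_i-1).\tag{2.4}$$
So curves with $Df\le1$ have genus at most 1, and they satisfy $H^1(\mathcal O_D(1))=0$ by Lemma 1.1. In particular $\rho_*\mathcal O_S(H)$ has rank $a+1$ and degree $\chi(\mathcal O_S(H))=12-\pi$.

*Case $a=3$.* The bundle $\rho_*\mathcal O_S(H)$ has degree 0 and is generically generated by sections. So it is trivial of rank 4, and cannot have five sections.

*Case $a=4$.* The map $V\otimes\mathcal O_\Delta\to\rho_*\mathcal O_S(H)$ drops rank somewhere, so some fibre lies in a hyperplane. The residual curve has degree 7 and genus 7. Since $s=3$, Lemmas 1.1 and 1.2 give a plane quintic. Its residual pencil satisfies $HR=6$, $KR=R^2-4$ and $R^2\le3$. By (2.1),
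$$2R^2-2=R(H+2K)\ge4Rf.$$
If $Rf=0$, then $R^2=0$, which violates this. So $Rf=1$, $R^2=3$ and $p_a(R)=2$, contrary to (2.4).

*Case $a=6,7$.* The curves $\{t+x:x\in\Delta\}\subset\mathrm{Sym}^2\Delta$ pull back to curves $\sigma_t$ of degree 5 and genus 1. The spaces $H^0(\mathcal O_{\sigma_t}(1))$ form a bundle $\mathcal W$ of rank 5 on $\Delta$.

The total space of this family is the double cover of $S$ induced by $\Delta\times\Delta\to S_0$. Its structure sheaf pushes forward to $\mathcal O_S\oplus\mathcal O_S(M)$, where $M$ is numerically the pullback of $K_{S_0}$. Thus $HM=-b$ and
$$\deg\mathcal W=\chi(\mathcal O_S(H))+\chi(\mathcal O_S(H+M))=6-b\ne0 .$$
So $V\otimes\mathcal O_\Delta\to\mathcal W$ drops rank, and some $\sigma_t$ lies in a hyperplane. The residual curve has degree 6 and genus 5. This contradicts Lemmas 1.1 c) and 1.2 a), because $s=2$.

*Case $a=5$.* Here $H\equiv5\sigma+3f-\sum m_ie_i$. First, no heavy curve $D$ has $Df\le2$. Indeed, for $x=2$ formula (2.4) gives
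$$0\le2p_a(D)-2-HD=-6-3y+\sum n_i(m_i+1-n_i)\le5-3y .$$
So $y\le1$ and $p_a(D)\le2$, which is too small.

Now let $D\equiv3\sigma+2f-\sum e_i$. Then $\chi(\mathcal O_S(D))=1$ and $h^2(\mathcal O_S(D))=0$, so every line bundle in this numerical class has a section. Such a curve $D$ has degree 8 and genus 5. It lies in no hyperplane, since the residual curve would have degree 3 and genus 2. As $\chi(\mathcal O_D(1))=4$, we get $H^0(\omega_D(-1))\ne0$.

This group injects into $H^1(\mathcal O_S(K-H))=\mathbf C^2$, because $(K-H+D)f<0$. For $\eta\neq0$ in its image, the inclusion $\mathcal O_S(H-D)\subset\mathcal O_S(H)$ lifts to $\mathcal E_\eta$. So the closed set
$$I=\{(L,[\eta]) : L\equiv H-D,\ \mathrm{Hom}(L,\mathcal E_\eta)\ne0\}\subset\mathrm{Pic}(S)\times\mathbf P^1$$
maps onto an elliptic curve.

We claim that $I\to\mathbf P^1$ is injective. Suppose that $L\ne L'$ both map to $\mathcal E_\eta$. Since $(L+L')f=4>(K+H)f$, their images have the same saturation $\mathcal O_S(H-D')$. The curve $D'$ is heavy, so $D'f=3$. Hence $H-D'-L$ and $H-D'-L'$ are represented by distinct, numerically equivalent, effective vertical divisors. Each must contain a whole fibre. So $HD'\le8-5$, which is impossible for a heavy curve.

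Thus a curve dominating an elliptic curve injects into $\mathbf P^1$, which is absurd. ∎

## 3 Sectional genus at most 10

Let $d=11$, so that $\chi\ge1$. If $\pi\le6$, then $HK<0$ and $K^2>9$, which is impossible. For $7\le\pi\le13$, the inequality $11K^2\le(HK)^2$ gives $\pi\ge9$ and
$$\chi\le1,\,2,\,4,\,5,\,7\quad\text{for}\quad\pi=9,\,10,\,11,\,12,\,13.\tag{3.1}$$

**Lemma 3.2.** *Assume that $(\pi,\chi)=(9,1)$, or that $(\pi,\chi)=(10,2)$ and $S$ is not of general type. Then $S$ is rational or $K_0^2=0$. Moreover $h^0(2K)\le2$, and hence $p_g\le1$.*

*Proof.* Let $\pi=9$, so $K^2=-1$ and $HK=5$. If $K_0^2\ge1$, then $HK_0\le3$, against the index theorem. The bound on $h^0(2K)$ needs proof only when $S$ is properly elliptic. Then $2K_0$ has degree at most 8. If $h^0(2K)\ge3$, the moving part of $|2K|$ consists of two fibres, $g=0$ and $HF\le4$. So there are no multiple fibres, and $K_0\equiv-F$, which is absurd.

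Let $\pi=10$, so $K^2=0$ and $HK=7$. Then $S$ is minimal and properly elliptic, with
$$7=2g\,HF+\sum(\mu_i-1)HF_i .$$
By parity there is a multiple fibre, so $HF\ge6$ and $g=0$. There are at most two multiple fibres. If there were two, both would be double, and the sum would be even. So there is exactly one, and it is double. Thus $2K\sim F$. ∎

**Proposition 3.3.** *No surface satisfies the assumption of Lemma 3.2.*

*Proof.* Here $s=1$. Let $\mathcal E=\mathcal E_\eta$, and let $\mathcal A$ be its bundle of trace free endomorphisms. In both cases
$$\chi(\mathcal A)=3\chi+(H-K)^2=3.$$
Since $\mathcal E$ is stable, $H^0(\mathcal A)=0$. Serre duality then gives $h^0(\mathcal A(K))\ge3$.

By Lemma 3.2, the map $\det:H^0(\mathcal A(K))\to H^0(2K)$ is given by at most two quadratic forms. So there is a nonzero nilpotent $\varphi:\mathcal E\to\mathcal E(K)$. Let $L$ be its kernel. Then $\varphi$ maps $\mathcal E/L$ into $L(K)$, so $2L-H$ is effective.

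The class $2K-H$ is not effective. For $\pi=9$ it has negative degree, and for $\pi=10$ it has negative intersection with the nef class $K$. So by Lemma 1.3, $L=H-D$ with $D$ heavy, and
$$H\sim2D+A,\qquad A\ge0 .$$

Thus $HD\le5$ and $D$ is plane. By Lemma 1.2 a), $D$ is a quartic, and $|R|=|D+A|$ is a pencil without fixed components. Therefore $0\le RA=2D^2-1$, while $D^2\le1$ by the index theorem. Hence
$$D^2=1,\qquad HA=3,\qquad A^2=-1,\qquad KA=HK-6 .$$

By Lemma 1.3, $\mathcal E/L=\mathcal O_S(K+D)$. So $\mathcal A(K)$ has a filtration with quotients $A$, $K$ and $2K-A$. Since $D$ is not fixed in $|R|$, we have $h^0(A)=1$. It follows that
$$h^0(2K-A)\ge2-p_g\ge1 .$$
For $\pi=10$ this is impossible, since $K$ is nef and $K(2K-A)=-1$.

For $\pi=9$ it shows that $S$ is not rational. So $K=K_0+e$, where $e$ is a $(-1)$-curve. From $K_0(2K-A)\ge0$ we get $K_0A=0$, and then $eA=-1$. Thus $A-e$ is effective of degree at most 2, with $(A-e)^2=K(A-e)=0$. By Lemma 1.1 it is zero.

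Hence $He=3$ and $HK_0=2$, so $S$ is properly elliptic. By Lemma 1.1 again, $K_0$ is not effective. So $p_g=q=0$ and $h^0(2K_0)\ge2$, which forces $HF\le4$. There are then no multiple fibres, and $K_0\equiv-F$, a contradiction. ∎

*Proof of Theorem 0.2, apart from existence.* For $d=11$, part a) follows from Proposition 3.3.

Let $(d,\pi,\chi)=(11,10,1)$ and suppose $S$ is not rational. Then $HK_0\le1-K_0^2$. So $S$ is birationally Enriques, or properly elliptic with $HK_0=1$. In the second case write $K_0\equiv\kappa F$. A positive $\kappa$ of the form given in (0.5) is at least $1/6$. So $3\le HF=1/\kappa\le6$. As $\kappa$ is not an integer, there are multiple fibres. This forces $HF=6$ and all $\mu_i=2$. Then $2\kappa$ is an integer, a contradiction.

Let $(d,\pi,\chi)=(11,10,2)$. By Proposition 3.3, $S$ is of general type, with $K_0^2=n$. Let $m_i$ be the degrees of the exceptional divisors. The index theorem on the minimal model gives
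$$\Big(7-\sum m_i\Big)^2\ge n\Big(11+\sum m_i^2\Big).$$
So $n=1$ and $m_1\le2$, and then $q=0$ and $p_g=1$ by (0.5).

Suppose that the exceptional curve $e$ is a conic. The curve in $|K_0|$ has degree 5 and genus 2. By Lemmas 1.1 c) and 1.2 a) it lies in no hyperplane. So by Lemma 1.1 b) it is the sum of a plane quartic $P$ and a line $\ell$. Then $KP=4-P^2\ge3$. But $KP=K_0P-e\ell\le1$. This proves b).

Let $d\ge12$ and $\pi\le10$, with $(d,\pi)\ne(12,10)$. Then $K^2\ge6\chi+2$ and $HK\le5$. By (0.5), $\chi\ge1$, so the index theorem forces $HK<0$. Then $S$ is rational, while (0.3) gives $K^2>18$. This is impossible.

Finally let $(d,\pi)=(12,10)$. Then $K^2=6\chi-3$ and $HK=6$, so $|\chi|\le1$.

If $\chi=1$, then $H\equiv2K$ by the index theorem. Kodaira vanishing gives $h^0(H)=4$, which is absurd.

If $\chi=-1$, then $n=1$, and (2.1) and (2.2) give $a=4$, $m_1=2$ and $b=12$. Either component of the reducible fibre may be contracted, so we may assume that the sections of $S_0$ have odd self-intersection. By Nagata's theorem, a $\mathbf P^1$-bundle over a curve of genus 2 has a section with $\sigma^2\le2$. So $\sigma^2\le1$, and $H\sigma=2+2\sigma^2\le4$. But $\sigma$ contains a smooth curve of genus 2, which is impossible. ∎

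## 4 Sectional genus at least 11

Let $d=11$. By (0.7) we may assume that $S$ lies on no cubic.

**Proposition 4.1.** *We have $\pi\le14$. If $\pi=14$, then $S$ is projectively Cohen–Macaulay and $\chi=8$. If $\pi=12$ or $13$, then $\chi\ge3\pi-34$.*

*Proof.* Let $C$ be a general hyperplane section and $\Gamma$ a general plane section. By (0.7), $h^0(\mathcal I_\Gamma(3))=0$. So $h^1(\mathcal I_\Gamma(3))=1$, and $h^1(\mathcal I_\Gamma(k))=0$ for $k\ge4$. Hence $h^1(\mathcal O_C(3))=0$ and
$$h^1(\mathcal I_C(3))=14-\pi .$$
If this is zero, the restriction sequences for $\Gamma\subset C$ give $h^1(\mathcal I_C(k))=0$ for all $k$. Then $C$ and $S$ are projectively Cohen–Macaulay. Since $\chi(\mathcal I_S(3))=3\pi-34-\chi$, it only remains to show that $H^1(\mathcal O_S(3))=0$ for $\pi=12,13$.

Suppose not. Multiplication $H^1(\mathcal O_S(2))\to H^1(\mathcal O_S(3))$ by a general linear form is surjective, with kernel of dimension at most 2. The locus in $\check{\mathbf P}^4$ where it is not surjective has expected codimension at most 3, so it is nonempty. Thus some hyperplane section $C'$ has $H^1(\mathcal O_{C'}(3))\ne0$.

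Let $D\le C'$ be a curve of degree $\delta$ with $2p_a(D)-2\ge3\delta$. It is not plane, by Lemma 1.2 b). So $\delta\ge8$ by Lemma 1.1 a). Then $R=C'-D$ has degree at most 3, and $R^2\le0$. As $K+H$ is nef,
$$2\pi-2=2p_a(D)-2+(K+H)R+HR-R^2\ge2\delta+11\ge27 .$$
This is a contradiction. ∎

**Lemma 4.2.** *The pairs $(\pi,\chi)=(13,7)$ and $(11,4)$ do not occur.*

*Proof.* In the first case $s=-1$, so $K-H$ is effective. It has degree 2 and genus 2, which is impossible.

In the second case $h^1(H)=h^2(H)=0$. So $h^1(\mathcal O_D(1))=h^0(K-H+D)$ for every curve $D$. The class $H-K$ has degree 2 and genus 2, so it is not effective. Riemann–Roch now gives $h^0(2K-H)\ge3$.

A curve $D_1\in|2K-H|$ has degree 7 and genus 5. It lies in no hyperplane, since the residual curve of degree 4 would be contained in a line. Hence $h^0(3K-2H)=h^1(\mathcal O_{D_1}(1))\ge2$.

A curve $D_2\in|3K-2H|$ has degree 5 and genus 2. It lies in no hyperplane, since the residual curve would be a plane sextic. So $h^1(\mathcal O_{D_2}(1))\neq0$, and every $D_2$ is the sum of a plane quartic and a line. As $S$ is not ruled, it contains finitely many lines. So a plane quartic $P$ moves in a linear pencil. Then $H-P$ is a plane curve of degree 7, contrary to Lemma 1.2 b). ∎

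*Proof of Theorem 0.1, apart from existence.* The list follows from (0.7), (2.3), (3.1), (3.3), (4.1) and (4.2). The surfaces with $\chi\ge8$ are projectively Cohen–Macaulay, hence regular. Suppose that one of the others is irregular. Since $\chi\ge1$, it is of general type, or elliptic with $g\ge1$.

In the first case $K_0^2\ge2\chi$, so (0.5) and the index theorem give
$$\sqrt{22\chi}\le HK_0\le25-3\pi+4\chi .$$
This fails for every pair in the table with $\chi\le7$.

In the second case $3\chi\le HK_0\le HK+K^2$, so $\chi\ge\pi-8$. Together with $K^2\le0$ this forces $(\pi,\chi)=(10,2)$, which Proposition 3.3 excludes. ∎

## 5 A surface of general type with sectional genus 10

**Proposition 5.1.** *There are smooth surfaces in $\mathbf P^4$ with $d=11$, $\pi=10$ and $\chi=2$.*

The surface will lie on a quintic threefold which is singular along a cubic scroll and contains four planes. We work on a resolution $Q$ of this quintic. Indices $i,j,k,l$ in one formula are distinct elements of $\{1,2,3,4\}$.

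**The ambient spaces.** Let $\epsilon_j$ be the standard basis of $\mathbf C^4$, and $\mathbf 1=\sum\epsilon_j$. Choose $\alpha,\beta\in\mathbf C^4$ such that the cross product $o$ of $\mathbf 1,\alpha,\beta$ has no zero coordinate. For $a,b\in\mathbf C^4$ put $c_j=\alpha_ja_j+\beta_jb_j$, and take
$$\mathbf P^4=\Big\{[a,b]:\sum a_j=\sum b_j=\sum c_j=0\Big\}.$$

The equations $a\wedge b=0$ define a smooth cubic scroll $T$. Its points are $(a,b)=(sw,tw)$, where $\sum w_j=0$ and $s(\alpha\cdot w)+t(\beta\cdot w)=0$. So $T$ is the blow-up of the $w$-plane at $o$. Let $\ell$ be the class of a line in that plane, and $f$ the class of a fibre of $(s:t)$. Then $H=\ell+f$. We choose the equation $\varepsilon$ of the exceptional curve so that $(\varepsilon s,\varepsilon t)=(\beta\cdot w,-\alpha\cdot w)$. Let $x_{ij}\in T$ be the point $w_i=w_j=0$.

Let $Y$ be the blow-up of the plane $\mathbf P^2$ of points $[y]$, $y\in\mathbf C^4/\mathbf C\mathbf 1$, at the four points $[\epsilon_j]$. Write $h$ for the class of a line, $E_j$ for the exceptional curves, and $E=\sum E_j$. Let $L_{ij}$ be the strict transform of the line $y_k=y_l$, which joins $[\epsilon_i]$ and $[\epsilon_j]$. Pullbacks are denoted by the same letters.

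The spaces $\mathcal N_y=\langle\mathbf 1,y\rangle^\perp$ form a rank two bundle $\mathcal N$ with $c_1=-h$. Put
$$X=\{([a,b],y)\in\mathbf P^4\times Y:a,b\in\mathcal N_y\}.$$
This is a $\mathbf P^2$-bundle over $Y$. It is pulled back from a bundle $X_0\subset\mathbf P^4\times\mathbf P^2$, which is a complete intersection of two divisors of type $(1,1)$. So $K_X=-3H-h+E$. The map $X_0\to\mathbf P^4$ is an isomorphism away from $T$.

We need two smooth divisors on $X$. The first is the preimage of $T$,
$$X_A=\{w\cdot y=0\}\subset T\times Y,\qquad X_A\in|2H-h|.$$

For the second, note that the $j$-th coordinate is a section of $\mathcal N^*$ on $\mathbf P^2$ whose only zero is a simple one at $[\epsilon_j]$. It gives a nowhere vanishing section $\nu_j$ of $\mathcal N^*(-E_j)$ on $Y$. Any three of the linear forms $P_j(z)=\alpha_jz_1+\beta_jz_2-z_3$ are independent. So a relation among the four forms $\nu_j\otimes P_j$ on $\mathcal N_y\otimes\mathbf C^3$ would make all $\nu_j$ proportional. This is impossible, since they span $\mathcal N_y^*$.

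These four forms therefore define a $\mathbf P^1$-bundle over $Y$, whose points are triples $[a,b,c]$. It is a subbundle
$$X_B\subset X,\qquad X_B\in|H+h-E|,$$
and the divisor of $\sum y_jc_j$ on $X$ is $X_B+E$.

**The threefold.** For $m\in\mathbf C^4$ with $\sum m_j=1$, put $\bar y_j=y_j-m\cdot y$. For $\lambda,\mu\in\mathbf C$ the section
$$\sum\bar y_j^{\,2}(c_j+\lambda a_j+\mu b_j)$$
vanishes on $E$. Let $Q\in|H+2h-E|$ be the residual divisor. Changing $m$ adds an arbitrary element of $H^0(h)\cdot\sum y_jc_j$ to this section. So as $m,\lambda,\mu$ vary, the divisors $Q$ fill an open subset of a linear system.

**Lemma 5.2.** *The base locus of this system lies in $X_B$. It consists of the six curves $N_{ij}=\{x_{ij}\}\times L_{ij}$ and the fibres of $X_B$ over the three points $L_{ij}\cap L_{kl}$. For general $Q$, the varieties $Q$, $A=Q\cap X_A$ and $B=Q\cap X_B$ are smooth.*

*Proof.* The vector $(y_j^2)_j$ defines a section $\phi$ of $\mathcal N^*(2h-E)$. The base scheme is the subscheme $\phi(a)=\phi(b)=\phi(c)=0$ of $X_B$.

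Up to the exceptional factors, $v_j=\nu_j\wedge\phi$ is the Vandermonde determinant of the three coordinates other than $y_j$. So its divisor is $E_j+\sum_iL_{ij}$. It follows that $\phi$ vanishes exactly at the points $L_{ij}\cap L_{kl}$, and does so simply.

Where $\phi\ne0$, a base point has the form $w\otimes z$, with $w$ spanning $\ker\phi$. In the coordinates $(y,z)\in Y\times\mathbf P^2$, the base scheme is defined by the four products $v_jP_j(z)$. At most two of the $P_j(z)$ vanish, so $y$ lies on some $L_{ij}$. There $v_k$ and $v_l$ are units, and $(v_i,v_j)$ is the ideal of $L_{ij}$. We obtain the reduced curve $N_{ij}$.

Over a zero of $\phi$, the differentials of the three equations have the same rank as the triple $(a,b,c)$. This rank is 2, except at the two points $x_{ij}$ and $x_{kl}$, where it is 1.

So the base scheme is a curve which is smooth outside finitely many points, and has embedding dimension at most 2 at those points. On each of $X$, $X_A$ and $X_B$, a singularity thus imposes at least two conditions on $Q$ at a general base point, and at least one at every base point. Bertini's theorem applies elsewhere. ∎

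Fix a general $Q$. Replacing $\alpha,\beta$ by $\alpha+\lambda\mathbf 1,\beta+\mu\mathbf 1$ changes none of $\mathbf P^4$, $T$, $o$, $X$, $X_B$. So we may assume $\lambda=\mu=0$.

The threefold $Q$ is generically a $\mathbf P^1$-bundle over $Y$, and it is rational. By adjunction $K_Q=-A$, so $A$ is a $K3$ surface. Note that $A+B\sim3H-E$.

**Lemma 5.3.** *We have $h^0(\mathcal O_Q(B))=1$, and $h^i(\mathcal O_Q(B))=0$ for $i>0$.*

*Proof.* Since $\mathcal O_X(X_B-Q)=\mathcal O_X(-h)$ has no cohomology, we may compute on $X$. The bundle $\mathcal O_{X_0}(H+h)$ has 13 sections and no higher cohomology. So it suffices to show that restriction to the four fibres over the $[\epsilon_j]$ is surjective.

Let $V$ be the space of linear forms on $\mathbf P^4$. The target is $\bigoplus V/\langle a_j,b_j\rangle$, of dimension 12. The image of $V\otimes H^0(h)$ in $V^4$ consists of the quadruples with sum zero. Surjectivity follows because the $a_j$ and $b_j$ span $V$. ∎

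**Lemma 5.4.** *On $A$ we have $|3H-E|=\sum N_{ij}+|C|$, where $|C|$ is free of base points and $C N_{ij}=0$. The system $|C|$ separates the two points of a general fibre of $A\to T$. The only curves in $A$ contracted to points of the conics $\{w_j=0\}\subset T$ are the $N_{ij}$.*

*Proof.* Over a point of $T$, the vector $\bar y$ ranges over the plane $\langle m,w\rangle^\perp$. The surface $A$ is given by the vanishing of the binary form $\Phi=\sum c_j\bar y_j^{\,2}$, where $c_j=w_j(\alpha_js+\beta_jt)$.

On $A$, the vectors $m$, $w$ and $(c_j\bar y_j)_j$ are orthogonal to $\bar y$. So their cross product is $\zeta\bar y$ for some $\zeta\in H^0(\mathcal O_A(2\ell+f))$. This section is a square root of $-\operatorname{disc}\Phi$, and it takes opposite values at the two roots of $\Phi$.

On $E_4$ we have $w_4=0$ and $\bar y=\epsilon_4-m_4\mathbf 1$. Comparing fourth coordinates gives $\zeta=\pm m_4(w_1c_2-w_2c_1)$, and therefore $\varepsilon\zeta=\pm m_4o_4w_1w_2w_3$. The other $E_j$ are alike. Put $W=w_1w_2w_3w_4$, and with these signs put
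$$\kappa=\sum\pm m_jo_jW/w_j,\qquad\theta=\varepsilon\zeta-\kappa\in H^0(\mathcal O_A(3\ell)).$$
Then $\theta$ vanishes on $E$. Also $\kappa(o)=W(o)\sum\pm m_j\neq0$, since $m$ is general.

We claim that $\theta$ and $W$ generate the ideal of $E+\sum N_{ij}$ on $A$.

First consider a point of $\{w_j=0\}$ other than the $x_{ij}$. There $\Phi$ is nondegenerate, so $A\to T$ is an étale double cover nearby. One sheet over the conic is $E_j\cap A$. On the other, $\theta=-2\kappa\ne0$. This proves the claim over such points.

The curves $\{x_{ij}\}\times E_i$ are not in the base locus of Lemma 5.2, and they meet $Q$ once. So the fibre of $A$ over $x_{ij}$ is the $(-2)$-curve $N_{ij}$.

The double cover $\bar A$ of $T$ given by $\zeta^2=-\operatorname{disc}\Phi$ has trivial dualizing sheaf, since $K_T=-2\ell-f$. It is the birational image of the $K3$ surface $A$. So its conductor vanishes, and it is normal. Therefore $N_{ij}$ is contracted to a node of $\bar A$.

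The maximal ideal of this node is minimally generated by $w_i,w_j,\theta$. So $\theta$ vanishes simply along $N_{ij}$. The divisor $\operatorname{div}\theta-E-\sum N_{ij}$ has intersection number $0-2+2=0$ with $N_{ij}$, so it is disjoint from $N_{ij}$. This proves the claim and the last assertion of the lemma.

Choose a linear form $u(w)$ with $u(o)\kappa(o)=W(o)$. Then $\theta'=(u\theta+W)/\varepsilon$ is a regular section of $3\ell+f$. Multiply $\theta$ by the cubic forms in $s,t$, and $\theta'$ by the quadratic forms. This gives sections of $3H$. Their base ideal is $(\theta,\theta')=(\theta,W)$, because $\theta$ has no zero on $\{\varepsilon=0\}$.

So $|C|=|3H-E-\sum N_{ij}|$ has no base points. The $N_{ij}$ are fixed in $|3H-E|$, since $(3H-E)N_{ij}=-2$. Finally, $W/\theta$ takes different values at the two points of a general fibre, and hence so does $\theta'/(s\theta)$. ∎

**Lemma 5.5.** *A general $S'\in|3H-E|$ on $Q$ is smooth and transversal to $A$. The $N_{ij}$ are disjoint $(-1)$-curves on $S'$.*

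*Proof.* By Lemma 5.3, the system restricts onto the complete system on $A$. So $S'\cap A=C\sqcup\bigsqcup N_{ij}$ is smooth, and $S'$ is smooth and transversal to $A$ along it.

Let $N=N_{ij}$. Then $AN=BN=-1$. Adjunction gives $N^2=-1$ on $S'$ and $N^2=-2$ on $B$. So $S'$ and $B$ are not tangent along all of $N$, and $N$ has multiplicity one in $B|_{S'}$. Since $(B|_{S'}-N)N=0$, the curve $N$ is a connected component of $B\cap S'$.

The base locus lies in $A\cup B$ and meets $A$ exactly in the $N_{ij}$. So the rest of it is a compact subset of $B\setminus A$. The member $A+B$ is smooth along this subset, and therefore so is the general member. Bertini's theorem finishes the proof. ∎

*Proof of Proposition 5.1.* We have $K_{S'}=B|_{S'}$. The sequence
$$0\to\omega_Q\to\mathcal O_Q(B)\to\omega_{S'}\to0$$
and Lemma 5.3 show that $S'$ is connected, with $p_g=1$ and $q=0$. The nonzero monomials of degree three in $H,h,E$ on $Q$ are
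$$H^3=5,\quad H^2h=4,\quad H^2E=4,\quad Hh^2=1,\quad HE^2=-4 .$$
So on $S'$ we get $H^2=11$, $HK=7$ and $K^2=-6$. Contracting the six curves $N_{ij}$ gives a smooth surface $S$ with $K^2=0$, and a morphism $\psi:S\to\mathbf P^4$.

We check that the double point scheme of $\psi$ is finite.

The divisor $E_j\subset X$ is the product of $\mathbf P^1$ and a plane, and $Q$ meets it in a divisor of type $(1,1)$. By Lemma 5.4, $Q$ contains no curve $\mathbf P^1\times\{x\}$ with $x\in T$. So it contains exactly one such curve $n_j$, and $n_j$ misses $A$. The only curve of this form in $X_B\cap E_j$ is not a base curve in Lemma 5.2. Hence $n_j\not\subset B$, and so $n_j\not\subset S'$.

Away from $A$ and the $n_j$, the map $Q\to\mathbf P^4$ is an injective immersion, with image disjoint from $T$. By Lemma 5.4, $C\to T$ is finite and generically injective. Since $S'$ is transversal to $X_A$, the kernel of $d\psi$ along $C$ is tangent to $C$. Transversality along $N_{ij}$ also shows that $d\psi\ne0$ at the six contracted points.

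Thus $\psi$ identifies finitely many pairs of points and kills finitely many tangent directions. By [Fu, §9.3], the length of its double point scheme is
$$d^2-10d-5HK-2K^2+12\chi=11-35-0+24=0 .$$
So $\psi$ is an embedding. ∎

## 6 Syzygies and linkage

Examples for the pairs $(10,1)$, $(11,1)$, $(11,2)$, $(11,3)$, $(12,2)$ and $(12,3)$ are in the references listed in Theorem 0.1. For $(10,1)$ there are Enriques surfaces [DES] and rational surfaces [Sch].

The next two constructions follow the method of [DES]. Their invariants are read off from the values
$$1-\chi,\quad\pi-7-\chi,\quad2\pi-20-\chi,\quad3\pi-34-\chi,\quad4\pi-44-\chi$$
of $\chi(\mathcal I_S(k))$ for $k=0,\dots,4$, which determine the Hilbert polynomial.

**6.1. Construction for $(12,4)$ and $(13,5)$.** Let $\mathcal F$ be the cokernel of a general map
$$\Omega^3(3)\to2\,\Omega^1(1),\qquad\text{respectively}\qquad\Omega^3(3)\to\Omega^2(2)\oplus3\,\mathcal O .$$
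A nonzero element of the fibre of $\Omega^3(3)$ at $x$ is the Plücker vector of a line through $x$. The maps are exterior multiplication by two bivectors, respectively by one vector and three trivectors.

In the first case, a line which is killed lies in the plane common to the supports of the two bivectors, and satisfies two linear conditions there. In the second case it passes through a given point and satisfies three linear conditions. In both cases these lines form one reduced point of the Grassmannian.

So $\mathcal F$ is locally free of rank $r=4$, respectively $5$, away from a line. Along that line it is locally $\mathcal O^{r+1}/(x_1,x_2,x_3,0,\dots,0)$, where the $x_i$ define the line.

The sheaf $\mathcal F(1)$ is globally generated. Let $S$ be the dependency locus of $r-1$ general sections. Away from the line, $S$ is a smooth surface by Bertini's theorem.

At a point of the line, the sections span a subspace of codimension 2 in $\mathbf C^{r+1}$, and the first three coordinate vectors span the quotient. These conditions fail in codimension at least 2, so they hold along the whole line. Hence $S$ is locally defined there by two independent combinations of the $x_i$, and is smooth.

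The quotient of $\mathcal F$ by $(r-1)\mathcal O(-1)$ is $\mathcal I_S(4)$. The five values above are $(-3,1,0,-2,0)$, respectively $(-4,1,1,0,3)$, as required.

**6.2. Construction for $(12,5)$.** Let $Z$ be three non-collinear points in the plane $\Pi=\{x_0=x_1=0\}$, with ideal $(x_0,x_1,q_1,q_2,q_3)$. Let $q_4$ be a quadric missing $Z$. These six forms define a bundle of rank five,
$$\mathcal G=\ker\big(2\,\mathcal O(2)\oplus4\,\mathcal O(1)\to\mathcal O(3)\big).$$

Projection to the last summand maps $\mathcal G$ onto $\mathcal I_Z(1)$. The kernel is the syzygy sheaf of $Z$ twisted by 3, which is globally generated and has $H^1=0$. So the preimage $\mathcal G'\subset\mathcal G$ of $\mathcal I_\Pi(1)$ is globally generated. Let $S$ be the locus where four general sections of $\mathcal G'$ are dependent in $\mathcal G$. It is a smooth surface away from $\Pi$.

Near a point of $\Pi\setminus Z$ we have $\mathcal G'=\mathcal O^4\oplus\mathcal I_\Pi$. The first four components of the sections drop rank, by one, along a smooth curve in $\Pi\setminus Z$. There $S$ is defined by a function restricting to the equation of this curve, and by a function $ax_0+bx_1$. The vanishing of both $a$ and $b$ imposes two further conditions, so it does not occur. Thus $S$ is smooth there.

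At a point of $Z$, choose local coordinates $x_0,x_1,u,v$, and a basis in which $\mathcal G\to\mathcal I_Z(1)$ is $(x_0,x_1,u,v,0)$. Eliminate the first, second and fifth basis vectors by means of three of the sections. The two remaining equations of $S$ have linear parts proportional to $v$ and $u$ modulo $x_0,x_1$. So $S$ is smooth at $Z$ as well.

Here $\mathcal G/4\,\mathcal O=\mathcal I_S(5)$, and the five values are $(-4,0,-1,-3,-1)$.

**6.3. Constructions by linkage.** Let a smooth surface be cut out, as a scheme, by hypersurfaces of degree $k$. Then two general hypersurfaces of degrees at least $k$ through it link it to a smooth surface [PS, Proposition 4.1]. All the surfaces in the first column below are cut out by cubics, and the plane by hyperplanes.

| surface | link | $(\pi,\chi)$ |
|---|---|---|
| elliptic quintic scroll | $(4,4)$ | $(13,6)$ |
| Veronese surface | $(3,5)$ | $(14,7)$ |
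| Castelnuovo surface | $(4,4)$ | $(14,8)$ |
| plane | $(3,4)$ | $(15,10)$ |
| plane | $(2,6)$ | $(20,21)$ |

This completes the proofs of Theorems 0.1 and 0.2. ∎
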